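\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}

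\title{A K\"uhn--Osthus Type Tiling Theorem in Dense Regular $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $F$-tiling of a $k$-graph is a family of vertex-disjoint copies of $F$. Letzter, Methuku and Sudakov proved that, for bipartite $F$, a dense regular graph has an $F$-tiling missing a bounded number of vertices. They raised the analogous problem for dense regular $3$-graphs of linear minimum codegree. We solve this problem in a stronger form and in every uniformity. Let $F$ be a $k$-partite $k$-graph on $f$ vertices, and let $\cH$ be a large $n$-vertex $k$-graph whose vertex degrees are almost equal and at least $cn^{k-1}$. If $\cH$ has minimum $\ell$-degree $\Omega(n^{k-\ell})$ for some $k/2<\ell<k$, then $\cH$ has an $F$-tiling missing at most $8f^2/c$ vertices. If the classes of $F$ can be chosen with unequal sizes, then no $\ell$-degree condition is needed, which removes the codegree assumption from a theorem of Keevash. The range of $\ell$ and the order $1/c$ are best possible. For an arbitrary $k$-partite $F$ and an exactly regular $\cH$, we show that only $O(1+\ex(n,F)/n^{k-1})$ vertices need be missed. This is tight for balanced complete $k$-partite $F$ when $k\geq3$, so the theorem for graphs fails for hypergraphs without a further assumption. The proofs combine the weak regularity lemma with lattice-based absorption.
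\end{abstract}

\textbf{Keywords}: tilings, regular hypergraphs, codegree, weak regularity lemma, absorbing method

\section{Introduction}\label{sec:intro}

In 1970, Hajnal and Szemer\'edi \cite{HS} determined the minimum degree that forces a partition of a graph into cliques of a given order. Their theorem is the model for a large body of work on tilings. An \emph{$F$-tiling} of $G$ is a family of vertex-disjoint copies of $F$ in $G$. It \emph{misses} the vertices that lie in none of the copies, and it is an \emph{$F$-factor} if it misses no vertex. For every graph $F$, K\"uhn and Osthus \cite{KO09} found the minimum degree threshold for an $F$-factor up to an additive constant. Shokoufandeh and Zhao \cite{SZ} found the threshold for an $F$-tiling that misses a bounded number of vertices.

These thresholds are fixed positive fractions of the order of the host graph. K\"uhn and Osthus \cite{KO05} discovered that, for bipartite $F$, any linear degree is enough if the degrees are almost equal.

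\begin{theorem}[\cite{KO05}]\label{thm:KO}
Let $F$ be a bipartite graph whose two classes have different sizes, and let $c>0$. There are $\eps>0$ and $C$ such that every $n$-vertex graph with all degrees in $(1\pm\eps)cn$ has an $F$-tiling missing at most $C$ vertices.
\end{theorem}

A slightly unbalanced complete bipartite graph shows that Theorem \ref{thm:KO} fails for $F=K_{s,s}$. K\"uhn and Osthus asked whether exact regularity repairs this. After twenty years, the question was answered by Letzter, Methuku and Sudakov \cite{LMS}.

\begin{theorem}[\cite{LMS}]\label{thm:LMS}
Let $F$ be a bipartite graph and let $c>0$. There is a constant $C$ such that every regular $n$-vertex graph of degree at least $cn$ has an $F$-tiling missing at most $C$ vertices.
\end{theorem}

We study the same questions for $k$-uniform hypergraphs, or \emph{$k$-graphs}. The \emph{degree} $d_{\cH}(S)$ of a vertex set $S$ in a $k$-graph $\cH$ is the number of edges containing $S$. We write $\delta_\ell(\cH)$ and $\Delta_\ell(\cH)$ for the minimum and maximum degree of an $\ell$-set. The \emph{minimum codegree} is $\delta_{k-1}(\cH)$, and $\cH$ is \emph{regular} if $\delta_1(\cH)=\Delta_1(\cH)$. A \emph{realization} of a $k$-graph $F$ is a partition of $V(F)$ into $k$ classes such that each edge has one vertex in every class. If $F$ has a realization and at least one edge, we call it \emph{$k$-partite}. It is \emph{balanced} if the classes have equal sizes in every realization, and \emph{unbalanced} otherwise. The complete $k$-partite $k$-graph with classes of sizes $a_1,\dots,a_k$ is denoted by $K^k(a_1,\dots,a_k)$.

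Mycroft \cite{Myc} determined, for every complete $k$-partite $F$, the asymptotic codegree thresholds for an $F$-factor and for an $F$-tiling that misses a bounded number of vertices. As an application of his hypergraph blow-up lemma, Keevash \cite{Kee} extended Theorem \ref{thm:KO} to $3$-graphs with an arbitrarily small linear codegree.

\begin{theorem}[\cite{Kee}]\label{thm:Kee}
Let $F$ be an unbalanced $3$-partite $3$-graph and let $c_1,c_2>0$. There are $\eps>0$ and $C$ such that every $n$-vertex $3$-graph $\cH$ with all vertex degrees in $(1\pm\eps)c_1n^2$ and $\delta_2(\cH)>c_2n$ has an $F$-tiling missing at most $C$ vertices.
\end{theorem}

Theorem \ref{thm:Kee} excludes the balanced case, which was the difficult one for graphs. Letzter, Methuku and Sudakov raised the following problem at the end of \cite{LMS}.

\begin{problem}[\cite{LMS}]\label{prob}
Let $F$ be a $3$-partite $3$-graph and let $c>0$. Is there a constant $C$ such that every regular $n$-vertex $3$-graph $\cH$ with $\delta_1(\cH)\geq cn^2$ and $\delta_2(\cH)\geq cn$ has an $F$-tiling missing at most $C$ vertices?
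\end{problem}

We show that the answer is yes. Call an $n$-vertex $k$-graph $\cH$ \emph{$(c,\eps)$-almost regular} if
\[
\delta_1(\cH)\geq cn^{k-1}\qquad\text{and}\qquad \Delta_1(\cH)-\delta_1(\cH)\leq\eps n^{k-1}.
\]

\begin{theorem}[Main result]\label{thm:main}
Let $k\geq2$, let $F$ be a $k$-partite $k$-graph on $f$ vertices, and let $c,c'>0$. There are $\eps>0$ and $n_0$ with the following property. Let $\cH$ be a $(c,\eps)$-almost regular $k$-graph on $n\geq n_0$ vertices, and suppose that
\begin{enumerate}[$(i)$]
\item $\delta_\ell(\cH)\geq c'n^{k-\ell}$ for some integer $\ell$ with $k/2<\ell<k$, or
\item $F$ is unbalanced.
\end{enumerate}
Then $\cH$ has an $F$-tiling missing at most $8f^2/c$ vertices.
\end{theorem}

Part $(i)$ with $k=3$ and $\ell=2$ solves Problem \ref{prob}, with $C=\max\{n_0,8f^2/c\}$. It also shows that exact regularity is not needed there, in contrast to Theorem \ref{thm:LMS}. Part $(ii)$ removes the codegree condition from Theorem \ref{thm:Kee} and extends it to all $k$. The next construction, a divisibility barrier of the kind used in \cite{KM,Myc}, shows that the order $1/c$ is best possible in both parts.

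\begin{proposition}\label{prop:c}
Let $k,q\geq2$, and let $F$ be a complete $k$-partite $k$-graph whose classes have even sizes. For infinitely many $n$ there is an $n$-vertex $k$-graph with minimum codegree at least $n/q-k$ and all vertex degrees $\frac{n^{k-1}}{(k-1)!\,q}+O(n^{k-2})$ in which every $F$-tiling misses at least $q$ vertices.
\end{proposition}

\begin{proof}
Label the vertices by elements of $\mathbb{Z}_q$, using each label the same odd number of times. Take as edges the $k$-sets whose labels sum to $0$. Every $(k-1)$-set has degree between $n/q-k$ and $n/q$, which gives both degree statements. In a copy of $F$, two vertices of the same class have the same label. Thus a tiling covers an even number of vertices of each label, and misses at least one.
\end{proof}

It remains to consider a balanced $F$ with no $\ell$-degree condition. Here a complete $k$-partite host with one slightly larger class shows that almost regularity is not enough, so we assume exact regularity. Let $\ex(n,F)$ be the largest number of edges in an $n$-vertex $k$-graph with no copy of $F$.

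\begin{theorem}\label{thm:turan}
Let $k\geq3$, let $F$ be a $k$-partite $k$-graph, and let $c>0$. There is a constant $C$ such that every regular $n$-vertex $k$-graph of degree at least $cn^{k-1}$ has an $F$-tiling missing at most $C\left(1+\ex(n,F)/n^{k-1}\right)$ vertices.
\end{theorem}

For example, the $3$-uniform loose triangle is balanced and has Tur\'an number $O(n^2)$ by a theorem of Frankl and F\"uredi \cite{FF}, so for it the bound is a constant. In general the Tur\'an term cannot be dropped. Call $F$ \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive ones share $k-1$ vertices.

\begin{proposition}\label{prop:turan}
For each $k\geq3$ there is $c>0$ such that the following holds for every balanced, tightly connected $k$-partite $k$-graph $F$. For infinitely many $n$ there is a regular $n$-vertex $k$-graph $\cH$ with $\delta_\ell(\cH)\geq cn^{k-\ell}$ for all $1\leq\ell\leq k/2$, in which every $F$-tiling misses at least $c\ex(n,F)/n^{k-1}-k$ vertices.
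\end{proposition}

Take $F=K^k(s,\dots,s)$ with $s\geq2$. The standard deletion argument gives $\ex(n,F)=\Omega(n^{k-k(s-1)/(s^k-1)})$, so Proposition \ref{prop:turan} forces polynomially many missed vertices. For $K^3(2,2,2)$ it forces $\Omega(n^{4/7})$. Hence Theorem \ref{thm:LMS} has no direct analogue for $k\geq3$, and the codegree condition in Problem \ref{prob} cannot be omitted. Moreover, the range $\ell>k/2$ in Theorem \ref{thm:main} is best possible even for regular hosts.

Section \ref{sec:prelim} sets up notation and two embedding lemmas. In Section \ref{sec:reg} we derive a tiling lemma from the weak regularity lemma. Theorems \ref{thm:main} and \ref{thm:turan} are proved in Sections \ref{sec:main} and \ref{sec:turan}. We list some questions in Section \ref{sec:conc}, and prove Proposition \ref{prop:turan} in Appendix \ref{app}.

\medskip
\textbf{Proof sketch of the main theorem.}
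We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} in the lattice-based form developed by Han \cite{Han}; see also Han and Treglown \cite{HT}. This form builds on the reachability of Lo and Markstr\"om \cite{LM} and the edge lattices of Keevash and Mycroft \cite{KM}. Two difficulties arise in our setting: some vertices may lie in no copy of $F$, and deleting an absorbing set destroys almost regularity.

\textbf{Step 1:} After setting aside a tiny exceptional set, we split the vertices into $t<4/c$ parts, so that vertices in the same part can replace each other in a tiling. Each copy of $F$ then has an index vector in $\mathbb{Z}^t$, which records how it meets the parts.

\textbf{Step 2:} We sample absorbers at random, at a rate low enough that they fit inside the uniform fractional matching of $\cH$. They can then be extended to an almost perfect tiling. This reduces the problem to bounding the distance of one vector from a subspace $\Lambda\subseteq\mathbb{R}^t$.

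\textbf{Step 3:} We cover all but $O(1/c)$ exceptional vertices greedily, and show that each of $(i)$ and $(ii)$ forces $\Lambda=\mathbb{R}^t$.

In Theorem \ref{thm:turan} the subspace $\Lambda$ may be proper. Exact regularity then supplies atypical edges in proportion to the distance from $\Lambda$, and we correct the distance with copies of $F$ formed by these edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

Let $[r]=\{1,\dots,r\}$. For a $k$-graph $\cH$, we write $e(\cH)$ for its number of edges, $\cH[S]$ for the subgraph induced by $S$, and $\cH-S$ for $\cH[V(\cH)\setminus S]$. The \emph{link} $N(v)$ of a vertex $v$ is the family of $(k-1)$-sets $S$ such that $S\cup\{v\}$ is an edge. An \emph{$m$-sequence} is a sequence of $m$ distinct vertices. The standard unit vectors are $\bu_i$. The norm $\|\cdot\|$ and the distance $\dist$ are always those of $\ell_1$. The notation $x\ll y$ means that $x$ is positive and sufficiently small as a function of $y$. We may assume throughout that $c\leq1$.

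From now on $F$ is a $k$-partite $k$-graph on $f$ vertices. We fix a realization with class sizes $f_1,\dots,f_k$, chosen not all equal if $F$ is unbalanced. Put
\[
a=(k-1)!\,f,\qquad b=ka,\qquad K=K^k(a,\dots,a).
\]

\begin{fact}\label{fact:K}
The $k$-graph $K$ has a perfect matching. It also has an $F$-factor in which one copy of $F$ has its $j$th class inside the $j$th class of $K$ for all $j\in[k]$.
\end{fact}

\begin{proof}
The first statement is clear. For each permutation $\sigma$ of $[k]$, take one copy of $F$ whose $j$th class lies in class $\sigma(j)$ of $K$ for all $j$. These $k!$ copies need exactly $(k-1)!\,f$ vertices from each class.
\end{proof}

\subsection{A probabilistic estimate}

\begin{lemma}[\cite{JLR}, Theorems 2.1 and 2.10]\label{lem:chernoff}
If $X$ is binomial or hypergeometric and $0<\eta<1$, then $\mathbb{P}(X\leq(1-\eta)\mathbb{E}X)\leq\exp(-\eta^2\mathbb{E}X/2)$.
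\end{lemma}

\subsection{Embedding complete partite hypergraphs}

Let $E\subseteq V^r$. An \emph{$E$-box of shape $(a_1,\dots,a_r)$} is a sequence of distinct vertices $(x_{j,s})_{j\in[r],\,s\in[a_j]}$ such that $(x_{1,s_1},\dots,x_{r,s_r})\in E$ for all $s_1,\dots,s_r$. We use the following counting form of a theorem of Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{lem:box}
Let $1/n\ll\gamma,1/r,1/s$ and $a_1,\dots,a_r\in[s]$. Suppose that $|V|=n$ and that $E\subseteq V^r$ has size at least $\gamma n^r$. Then at least $\frac12\gamma^{s^r}n^{a_1+\dots+a_r}$ $E$-boxes of shape $(a_1,\dots,a_r)$ avoid any given set of at most $s$ vertices.
\end{lemma}

\begin{proof}
Choose the $x_{j,i}$ independently and uniformly from $V$. Let $p(a_1,\dots,a_r)$ be the probability that all the required tuples lie in $E$. Conditioning on the vertices outside the $j$th group and using Jensen's inequality, we get $p(\dots,a_j,\dots)\geq p(\dots,1,\dots)^{a_j}$. Hence $p(a_1,\dots,a_r)\geq\gamma^{a_1\cdots a_r}\geq\gamma^{s^r}$. The probability of repeating a vertex or using a forbidden one is $O(1/n)$.
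\end{proof}

\begin{lemma}\label{lem:cover}
Let $1/n\ll\gamma,1/s,1/k$, and let $\cH$ be an $n$-vertex $k$-graph. Let $W,U_2,\dots,U_k$ be vertex sets such that $|W|\geq2s/\gamma$ and $W$ is disjoint from every $U_j$. Suppose that each $w\in W$ forms an edge with at least $\gamma n^{k-1}$ tuples in $U_2\times\dots\times U_k$. Then $\cH$ contains a copy of $K^k(s,\dots,s)$ with its first class in $W$ and its $j$th class in $U_j$ for $2\leq j\leq k$.
\end{lemma}

\begin{proof}
We may assume that $|W|=\lceil2s/\gamma\rceil$. There are at least $\gamma|W|n^{k-1}$ pairs consisting of a vertex of $W$ and a tuple that forms an edge with it. Tuples in fewer than $s$ of these pairs account for at most $sn^{k-1}\leq\gamma|W|n^{k-1}/2$ of them. So at least $\gamma n^{k-1}/2$ tuples lie in $s$ or more pairs. By averaging, some $s$-subset of $W$ has a set $E$ of at least $2^{-|W|-1}\gamma n^{k-1}$ tuples in common. Lemma \ref{lem:box} gives an $E$-box of shape $(s,\dots,s)$, which completes the copy.
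\end{proof}

\section{The regularity method for $k$-graphs}\label{sec:reg}

\subsection{The weak regularity lemma}

The \emph{density} of disjoint vertex sets $W_1,\dots,W_k$ in a $k$-graph is the number of edges with one vertex in each of them, divided by $|W_1|\cdots|W_k|$. The tuple $(W_1,\dots,W_k)$ is \emph{$\xi$-regular} if the density changes by at most $\xi$ whenever each $W_i$ is replaced by a subset of size at least $\xi|W_i|$.

\begin{lemma}[\cite{Chung}, Weak regularity lemma]\label{lem:reg}
For all $k\geq2$ and $\xi>0$ there is $L_0$ such that every $k$-graph on a sufficiently large number $n$ of vertices has a vertex partition $W_0,W_1,\dots,W_L$ satisfying:
\begin{enumerate}[$(i)$]
\item $1/\xi\leq L\leq L_0$;
\item $|W_0|\leq\xi n$ and $|W_1|=\dots=|W_L|$;
\item $(W_i)_{i\in I}$ is $\xi$-regular for all but at most $\xi\binom Lk$ of the $k$-sets $I\subseteq[L]$.
\end{enumerate}
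\end{lemma}

\subsection{A tiling lemma}

It is standard to turn a fractional matching into an almost perfect matching by weak regularity; see, for example, \cite{KOT}. We need a version in which the tiling contains many members of prescribed families.

\begin{lemma}[Tiling lemma]\label{lem:tiling}
Let $m\geq b$ and $1/n\ll\eps\ll\kappa\ll\theta\ll\zeta\ll c,1/m$. Let $\cH$ be a $(c,\eps)$-almost regular $k$-graph on $n$ vertices in which at most $\kappa^2n^k$ edges are declared bad. Let $\cS_1,\dots,\cS_q$, where $q\leq n^m$, be families of $m$-sequences, each of size at least $\zeta n^m$. Suppose that the vertex set of each of these sequences induces a $k$-graph with a $K$-factor. Then there are disjoint subsets of $V(\cH)$, called pieces, such that:
\begin{enumerate}[$(i)$]
\item each piece has at most $m$ vertices and is the vertex set of a $K$-tiling with no bad edge;
\item at most $\kappa n$ vertices lie in no piece;
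\item for each $j\in[q]$, at least $\theta\zeta n/4$ pieces are vertex sets of members of $\cS_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\kappa^2/5$ and $\Delta=\Delta_1(\cH)$. Delete the bad edges and apply Lemma \ref{lem:reg}. Let $w$ be the common size of $W_1,\dots,W_L$. Call a $k$-set $I\subseteq[L]$ \emph{dense} if $(W_i)_{i\in I}$ is $\xi$-regular with density at least $2\xi$. For dense $I$, let $\cH_I$ consist of the non-bad edges with one vertex in each $W_i$, $i\in I$, and let $\cH^*$ be the union of the $\cH_I$.

An edge outside $\cH^*$ is bad, meets $W_0$, has two vertices in one $W_i$, or belongs to an irregular or sparse tuple. So there are at most $(\kappa^2+5\xi)n^k=2\kappa^2n^k$ such edges. Put $y_I=e(\cH_I)/\Delta$. Summing over dense sets only, we have
\begin{equation}\label{eq:y}
\sum_{I\ni i}y_I\leq w\quad(i\in[L]),\qquad
k\sum_Iy_I\geq\frac{n\delta_1(\cH)-2k\kappa^2n^k}{\Delta}\geq\Big(1-\frac\kappa2\Big)n.
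\end{equation}

Remove from each $\cS_j$ all sequences whose vertex set contains an edge of $\cH$ outside $\cH^*$. This removes at most $2m^k\kappa^2n^m\leq\zeta n^m/10$ sequences. Now sample $\lfloor\theta n\rfloor$ elements of $V(\cH)^m$ independently and uniformly. With positive probability, the following three statements hold.
\begin{itemize}
\item Each $\cS_j$ contains at least $\theta\zeta n/2$ samples. This holds with probability $1-o(1)$, by Lemma \ref{lem:chernoff} and a union bound.
\item At most $\theta^2m^2n$ pairs of samples share a vertex. This holds with probability at least $1/2$, by Markov's inequality.
\item For each dense $I$, the number $X_I$ of ways to choose a sample and $k$ of its positions forming an edge of $\cH_I$ is at most $y_I/2$. Indeed, $\Delta\leq n^{k-1}$ gives
\[
\mathbb{E}X_I\leq\theta n\cdot m^ke(\cH_I)/n^k\leq\theta m^ky_I\leq y_I/4.
\]
Since $y_I=\Omega(n)$ and $X_I$ has variance $O(n)$, Chebyshev's inequality shows that this statement holds for all dense $I$ with probability $1-o(1)$.
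\end{itemize}
Fix such an outcome. Discard the samples that lie in no $\cS_j$, and one sample from each intersecting pair. The vertex sets of the remaining samples are our first pieces. They satisfy $(i)$, and $(iii)$ holds because $\theta^2m^2\leq\theta\zeta/4$.

By Fact \ref{fact:K}, the union of these pieces is the vertex set of a matching in $\cH^*$. Let $r_I\leq y_I/2$ be the number of its edges in $\cH_I$. For each dense $I$, we add as further pieces the vertex sets of $\lfloor((1-2\xi)y_I-r_I)/a\rfloor$ copies of $K$ in $\cH_I$, each with one class in every $W_i$, $i\in I$. They can be chosen greedily. Indeed, by \eqref{eq:y}, at least $2\xi w$ vertices of every $W_i$ are unused at all times. By regularity these vertices span at least $\xi(2\xi w)^k$ edges of $\cH_I$, so Lemma \ref{lem:box} supplies the next copy. In total the pieces cover at least $k\sum_I((1-2\xi)y_I-a)\geq(1-\kappa)n$ vertices.
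\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Given a vertex partition $V_0,V_1,\dots,V_t$, the \emph{index vector} of a set $S$ is
\[
\bi(S)=(|S\cap V_1|,\dots,|S\cap V_t|).
\]
Let $\cT$ be a set of index vectors of $k$-sets disjoint from $V_0$. An edge $e$ is \emph{good} if $e\cap V_0=\emptyset$ and $\bi(e)\in\cT$, and \emph{bad} otherwise. Define
\[
\cZ=\Big\{\sum_{j=1}^kf_j\bu_{i_j}:\ (i_1,\dots,i_k)\in[t]^k,\ \sum_{j=1}^k\bu_{i_j}\in\cT\Big\},
\]
and let $\Lambda\subseteq\mathbb{R}^t$ be the real span of $\cZ$. Summing $\sum_jf_j\bu_{i_j}$ over all permutations of $(i_1,\dots,i_k)$ gives $a\sum_j\bu_{i_j}$. Hence $\cT\subseteq\Lambda$.

Both of our theorems rest on the following lemma, which we prove in Steps 1 and 2.

\begin{lemma}[Structure lemma]\label{lem:structure}
For all $c,\lambda>0$ there are $\eps>0$ and $n_0$ with the following property. For every $(c,\eps)$-almost regular $k$-graph $\cH$ on a set $V$ of $n\geq n_0$ vertices, there are $\kappa\in[\eps,\lambda]$, a partition $V=V_0\cup V_1\cup\dots\cup V_t$ with $1\leq t<4/c$, and a set $\cT$ as above, such that:
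\begin{enumerate}[{\rm(S1)}]
\item $|V_0|\leq\kappa^2n$, and $|V_i|\geq\kappa^{1/k}n$ for all $i\in[t]$;
\item at most $\kappa^2n^k$ edges are bad;
\item whenever $V_0\subseteq X\subseteq V$ and $|X|\leq\kappa n$, the $k$-graph $\cH-X$ has an $F$-tiling missing at most $(f+1)\big(tf+\dist(\bi(V\setminus X),\Lambda)\big)$ vertices.
\end{enumerate}
\end{lemma}

Put $\alpha=\lceil4/c\rceil$ and $Q=\alpha^k$. Choose constants satisfying
\begin{equation}\label{eq:hier}
d_1\ll c,\lambda,1/f,\qquad
d_{p+1}\ll\mu_{p,Q+1}\ll\dots\ll\mu_{p,1}\ll d_p\quad(p\in[\alpha]),
\end{equation}
and then $1/n_0\ll\eps\ll d_{\alpha+1}$. Let $\cH$ be as in the lemma.

\subsection{Step 1}

There are at most $n^{k-1}$ sets of size $k-1$. So for some $p\in[\alpha]$, at most $cn^{k-1}/4$ of them have degree in $[d_{p+1}n,d_pn)$. Write $d=d_p$ and $d'=d_{p+1}$. Call a $(k-1)$-set \emph{popular} if its degree is at least $dn$, and \emph{rare} if its degree is less than $d'n$.

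Let $V_0$ be the set of vertices whose link contains more than $cn^{k-1}/4$ rare sets, and let $U=V\setminus V_0$. Double counting gives
\begin{equation}\label{eq:V0}
|V_0|\leq4d'n/c.
\end{equation}
Let $N^*(v)$ be the family of popular sets in $N(v)$. Then $|N^*(u)|\geq cn^{k-1}/2$ for all $u\in U$.

Following \cite{LM}, call distinct vertices $u,v$ \emph{$(\beta,h)$-reachable} if there are at least $\beta n^{hb-1}$ $(hb-1)$-sequences in $V\setminus\{u,v\}$ whose vertex set $S$ is such that $\cH[S\cup\{u\}]$ and $\cH[S\cup\{v\}]$ both have $K$-factors. We call these sequences \emph{witnesses} for $u,v$. Put
\[
\gamma=cd/4,\qquad\delta=cd/5,\qquad\delta'=\delta/(4\alpha^2),\qquad\beta_0=(\gamma d)^{a^k}/2.
\]
Choose $\beta_\alpha\ll\dots\ll\beta_1\ll\beta_0$, depending only on $d,c,f,k$. Write $u\sim_jv$ if $u$ and $v$ are $(\beta_j,2^j)$-reachable. For $0\leq j<\alpha$ we have:
\begin{enumerate}[(R1)]
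\item if $u\sim_jv$, then $u\sim_{j+1}v$;
\item if $u\neq v$ and at least $\delta'n$ vertices $w$ satisfy $u\sim_jw\sim_jv$, then $u\sim_{j+1}v$.
\end{enumerate}
For (R1), note that $\cH$ has at least $cn^k$ ordered edges. By Lemma \ref{lem:box}, at least $c^{a^k}n^b/2$ $b$-sequences span a copy of $K$, and we append $2^j$ of them to a witness. For (R2), we concatenate a witness for $u,w$, the vertex $w$, and a witness for $w,v$. In both cases only an $O(1/n)$ proportion of the resulting sequences repeat a vertex or contain $u$ or $v$.

\begin{claim}\label{cl:reach}
Any $\alpha$ vertices of $U$ include a pair $u\sim_0v$. Moreover, for each $u\in U$ at least $\delta n$ vertices $v\in U$ satisfy $u\sim_0v$.
\end{claim}

\begin{proof}
We first show that $u\sim_0v$ whenever $u\neq v$ and $|N^*(u)\cap N^*(v)|\geq\gamma n^{k-1}$. Let $E$ be the set of ordered edges whose first $k-1$ vertices form a member of $N^*(u)\cap N^*(v)$. Then $|E|\geq\gamma dn^k$. By Lemma \ref{lem:box}, at least $\beta_0n^{b-1}$ $E$-boxes of shape $(a,\dots,a,a-1)$ avoid $u$ and $v$. Adding either $u$ or $v$ to the last group of such a box gives a copy of $K$, as required.

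For any $\alpha$ vertices of $U$, the sizes of the families $N^*(\cdot)$ sum to at least $2n^{k-1}$, while their union has size at most $n^{k-1}$. So two of the families share at least $n^{k-1}/\alpha^2\geq\gamma n^{k-1}$ sets. Finally, for $u\in U$,
\[
\sum_{v\in V}|N^*(u)\cap N^*(v)|=\sum_{S\in N^*(u)}d_{\cH}(S)\geq2\gamma n^k.
\]
Thus at least $\gamma n$ terms on the left are at least $\gamma n^{k-1}$. By \eqref{eq:V0}, at least $\delta n$ of them correspond to vertices of $U\setminus\{u\}$.
\end{proof}

The next claim is a version of Han's partition lemma \cite{Han,HT}. We include the argument. Put $\beta=\beta_\alpha$ and $h=2^\alpha$.

\begin{claim}\label{cl:partition}
There is a partition $U=V_1\cup\dots\cup V_t$ with $t<4/c$ such that each part has at least $\delta n/2$ vertices, and any two vertices in the same part are $(\beta,h)$-reachable.
\end{claim}

\begin{proof}
Let $t_j$ be the largest size of a subset of $U$ containing no pair related by $\sim_j$. By (R1) and Claim \ref{cl:reach}, we have $\alpha-1\geq t_0\geq t_1\geq\dots\geq t_{\alpha-1}\geq1$. Hence $t_j=t_{j+1}=:t$ for some $j\leq\alpha-2$, and $t<4/c$.

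Choose $x_1,\dots,x_t\in U$ with no pair related by $\sim_{j+1}$, and therefore none related by $\sim_j$. Let $U_i$ be the set of $w\in U\setminus\{x_1,\dots,x_t\}$ for which $x_i$ is the only one of $x_1,\dots,x_t$ related to $w$ by $\sim_j$. Since $t_j=t$, every other vertex of $U$ is related by $\sim_j$ to at least one of $x_1,\dots,x_t$. By (R2), fewer than $\delta'n$ vertices are related by $\sim_j$ to any given two of them. So at most $t+t^2\delta'n\leq\delta n/2$ vertices of $U$ lie outside $U_1\cup\dots\cup U_t$. Claim \ref{cl:reach} applied to $x_i$ now gives $|U_i|\geq\delta n/2$.

Any two distinct vertices $w,w'\in U_i$ satisfy $w\sim_jw'$, since otherwise replacing $x_i$ by $w$ and $w'$ would show that $t_j>t$. Also, by Claim \ref{cl:reach}, each $u\in U$ is related by $\sim_j$ to at least $\delta n/(2\alpha)$ vertices of some $U_i$. Place $u$ in $V_i$ for such an $i$, choosing $i$ so that $U_i\subseteq V_i$ for all $i$. By (R2), each $u\in V_i$ satisfies $u\sim_{j+1}w$ for all $w\in U_i\setminus\{u\}$. By (R2) again, $u\sim_{j+2}v$ for all distinct $u,v\in V_i$. The claim follows from (R1).
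\end{proof}

The edges of $\cH[U]$ have at most $t^k<Q$ different index vectors. So there is $q\in[Q]$ such that, for every index vector, the number of edges of $\cH[U]$ having it lies outside $[\mu_{p,q+1}n^k,\mu_{p,q}n^k)$. Write $\mu=\mu_{p,q}$ and $\mu'=\mu_{p,q+1}$. Let $\cT$ be the set of index vectors shared by at least $\mu n^k$ edges of $\cH[U]$. By \eqref{eq:hier}, we can choose $\zeta,\theta,\kappa$, depending only on $\mu,d,c,f,k$, so that
\[
1/n\ll\eps\ll d'\ll\mu'\ll\kappa\ll\theta\ll\zeta\ll\mu\ll\beta\ll d\ll c,\lambda,1/f.
\]
Now (S1) follows from \eqref{eq:V0} and Claim \ref{cl:partition}. There are at most $Q\mu'n^k+|V_0|n^{k-1}\leq\kappa^2n^k$ bad edges, which gives (S2).

\subsection{Step 2}

We now prove (S3). Put $m=fhb$. We define two kinds of families of $m$-sequences; in both, $A$ denotes the vertex set of the sequence.
\begin{itemize}
\item For an $f$-set $S\subseteq U$ with $\bi(S)\in\cZ$, let $\cS(S)$ consist of the $m$-sequences such that $A\cap S=\emptyset$, $\cH[A]$ has a $K$-factor, and $\cH[A\cup S]$ has an $F$-factor.
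\item For $\bz\in\cZ$, let $\cS(\bz)$ consist of the $m$-sequences such that $\cH[A]$ has a $K$-factor, and also an $F$-factor in which some copy of $F$ has index vector $\bz$.
\end{itemize}

\begin{claim}\label{cl:families}
Each of these families has at least $\zeta n^m$ members.
\end{claim}

\begin{proof}
Let $\bz=\sum_jf_j\bu_{i_j}$, where $\sum_j\bu_{i_j}\in\cT$. The set $E$ of ordered edges in $V_{i_1}\times\dots\times V_{i_k}$ has size at least $\mu n^k$. By Lemma \ref{lem:box}, there are at least $\mu^{a^k}n^b/2$ $E$-boxes of shape $(a,\dots,a)$. By Fact \ref{fact:K}, any $fh$ disjoint such boxes together form a member of $\cS(\bz)$. This gives the bound for $\cS(\bz)$.

Now suppose that $\bi(S)=\bz$. At least $\mu^{a^k}n^f/2$ $E$-boxes $(v_1,\dots,v_f)$ of shape $(f_1,\dots,f_k)$ avoid $S$. Each spans a copy of $F$ with index vector $\bz$. Write $S=\{u_1,\dots,u_f\}$ so that $u_r$ and $v_r$ lie in the same part for each $r$. Choose a witness $S_r$ for the $(\beta,h)$-reachability of $u_r,v_r$, and form the sequence $(v_1,S_1,\dots,v_f,S_f)$ of length $m$. At least $\mu^{a^k}\beta^fn^m/4\geq\zeta n^m$ of the sequences obtained have distinct entries and avoid $S$.

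For each of them, the sets $S_r\cup\{v_r\}$ give a $K$-factor of $\cH[A]$. The sets $S_r\cup\{u_r\}$, together with $\{v_1,\dots,v_f\}$, give an $F$-factor of $\cH[A\cup S]$ by Fact \ref{fact:K}.
\end{proof}

Apply Lemma \ref{lem:tiling} to these families. Every piece is a disjoint union of good edges, so it lies in $U$ and its index vector lies in $\Lambda$.

Let $X$ be as in (S3), and put $R=\dist(\bi(V\setminus X),\Lambda)$. Discard the at most $\kappa n$ pieces that meet $X$. Let $Y\subseteq U$ be the set of vertices of $V\setminus X$ in no remaining piece. Then $|Y|\leq2m\kappa n$ and $\bi(V\setminus X)-\bi(Y)\in\Lambda$. So there is $\by\in\Lambda$ with $\|\bi(Y)-\by\|=R$. As $\mathbf{0}\in\Lambda$, we have $R\leq|Y|$, and thus $\|\by\|\leq2|Y|$.

Choose a basis $\bz_1,\dots,\bz_s\in\cZ$ of $\Lambda$, where $s\leq t$, and write $\by=\sum_j\lambda_j\bz_j$. Given $c$ and $f$, there are only finitely many possible bases. Hence $\sum_j|\lambda_j|\leq M\|\by\|$ for some $M=M(c,f)$. The integers $g_j=\lfloor\lambda_j\rfloor$ therefore satisfy
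\begin{equation}\label{eq:round}
\sum_j|g_j|\leq\sqrt\kappa\,n,\qquad\Big\|\bi(Y)-\sum_jg_j\bz_j\Big\|\leq R':=R+tf.
\end{equation}
Each family still supplies at least $\theta\zeta n/4-\kappa n>\sqrt\kappa\,n$ pieces. We shall select at most $\sum_j|g_j|$ pieces below, so we can always select one that has not been selected before.

For each $j$ with $g_j<0$, select $|g_j|$ pieces from $\cS(\bz_j)$. In each of them, take an $F$-factor containing a copy with index vector $\bz_j$. Add the vertices of that copy to $Y$, and keep the other copies. By \eqref{eq:round}, the enlarged set $Y'$ satisfies
\[
\Big\|\bi(Y')-\sum_{j:\,g_j>0}g_j\bz_j\Big\|\leq R'.
\]
Make a list containing $g_j$ copies of $\bz_j$ for each $j$ with $g_j>0$. While the sum of the list exceeds $\bi(Y')$ in some coordinate, delete an entry that is positive in that coordinate. Each deletion lowers the total excess by at least $1$, so there are at most $R'$ deletions. We can now choose disjoint $f$-subsets of $Y'$ whose index vectors are the remaining entries. They cover all but at most $R'+fR'$ vertices of $Y'$.

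For each of these $f$-sets $S$, select a piece $A$ from $\cS(S)$ and take an $F$-factor of $\cH[A\cup S]$. Finally, tile every remaining piece that was not selected, using Fact \ref{fact:K}. The resulting $F$-tiling of $\cH-X$ misses at most $(f+1)R'$ vertices. This proves (S3), and with it Lemma \ref{lem:structure}. \qed

\subsection{Step 3}

We now deduce Theorem \ref{thm:main}. Apply Lemma \ref{lem:structure} with $\lambda\ll c,c',1/f$, and take $n$ sufficiently large.

\begin{claim}\label{cl:full}
Under either hypothesis of Theorem \ref{thm:main}, we have $\Lambda=\mathbb{R}^t$.
\end{claim}

\begin{proof}
Suppose that $(i)$ holds, and fix $i\in[t]$. By (S1), the number of edges with at least $\ell$ vertices in $V_i$ is at least
\[
\binom{|V_i|}{\ell}c'n^{k-\ell}\Big/\binom k\ell\ \geq\ \Big(\frac{|V_i|}{k}\Big)^\ell c'n^{k-\ell}\ \geq\ \frac{c'\kappa}{k^k}\,n^k\ >\ \kappa^2n^k.
\]
By (S2), one of these edges is good. Its index vector has $i$th coordinate at least $\ell$, and its other coordinates sum to at most $k-\ell<\ell$. Taking one such vector for each $i$ gives the rows of a strictly diagonally dominant matrix. These vectors lie in $\cT\subseteq\Lambda$ and span $\mathbb{R}^t$.

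Suppose that $(ii)$ holds, and fix $i\in[t]$. At least $|V_i|cn^{k-1}/k>\kappa^2n^k$ edges meet $V_i$. So there is $(i_1,\dots,i_k)$ with $i_1=i$ and $\sum_j\bu_{i_j}\in\cT$. Since the $f_j$ are not all equal, differences of permutations of $(f_1,\dots,f_k)$ give nonzero multiples of all the vectors $\bu_j-\bu_{j'}$ in $\mathbb{R}^k$. As $\sum_jf_j\neq0$, these permutations span $\mathbb{R}^k$. The linear map $\mathbb{R}^k\to\mathbb{R}^t$ given by $\bu_j\mapsto\bu_{i_j}$ sends each of them into $\cZ$. Its image therefore lies in $\Lambda$, and so $\bu_i\in\Lambda$.
\end{proof}

We greedily choose disjoint copies of $F$, each with its first class in $V_0$ and its other classes in $V\setminus V_0$. At any time, the union $X$ of $V_0$ and the chosen copies has at most $f|V_0|\leq f\kappa^2n$ vertices. So every vertex of $V_0$ lies in at least $cn^{k-1}/2$ edges whose other vertices avoid $X$. By Lemma \ref{lem:cover} with $s=f$ and $\gamma=c/2$, we can continue until fewer than $4f/c$ vertices of $V_0$ are uncovered.

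The final set $X$ has at most $\kappa n$ vertices. By (S3) and Claim \ref{cl:full}, $\cH-X$ has an $F$-tiling missing at most $(f+1)tf$ vertices. Together with the copies already chosen, it gives an $F$-tiling of $\cH$ missing at most
\[
\frac{4f}{c}+\frac{4f(f+1)}{c}\leq\frac{8f^2}{c}
\]
vertices. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:turan}}\label{sec:turan}

By Theorem \ref{thm:main}$(ii)$, we may assume that $F$ is balanced. Then $F$ has no isolated vertex, since moving one to another class would give a realization with unequal classes. Put $s=f/k$. For a partition $V_0,\dots,V_t$, we now also count the vertices in $V_0$, and write $\bj(S)=(|S\cap V_0|,\dots,|S\cap V_t|)$.

The next lemma rounds the fractional matching that gives weight $1/D$ to each edge of a sparse $k$-graph. For graphs, balancing arguments of this kind appear in \cite{GL,LMS}. In particular, we take from \cite{LMS} the idea of treating the types of edges in increasing order of frequency.

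\begin{lemma}[Balancing lemma]\label{lem:balance}
For every $c>0$ there are $\lambda_0>0$ and $C_0$ such that the following holds for all large $n$. Let $\cG$ be an $n$-vertex $k$-graph with $e(\cG)\leq\lambda_0n^k$ and $\Delta_1(\cG)\leq D$, where $D\geq cn^{k-1}$. Let $V_0,\dots,V_t$ be a partition of its vertex set with $t<4/c$. Then $\cG$ has an $F$-tiling $\cQ$ with $|V(\cQ)|\leq ke(\cG)/D$ and
\[
\Big\|\,\bj(V(\cQ))-\frac1D\sum_{e\in E(\cG)}\bj(e)\Big\|\leq C_0\Big(1+\frac{\ex(n,F)}{n^{k-1}}\Big).
\]
\end{lemma}

\begin{proof}
Put $\alpha=\lceil4/c\rceil\geq t+1$ and
\[
T=\alpha^k,\qquad N=\big(\alpha(2^T+1)\big)^k,\qquad\rho=\frac1{2kN(T+1)},\qquad\lambda_0=\frac{\rho^2c^2}{2k}.
\]
Let $B$ be the set of vertices of degree at least $\rho D$ in $\cG$. Then $|B|\leq ke(\cG)/(\rho D)\leq\rho cn$.

Let $\sigma$ range over the at most $T$ possible values of $\bj$ on $(k-1)$-sets. For $v\in B$, let $\cG(v,\sigma)$ be the set of edges $e$ with $e\cap B=\{v\}$ and $\bj(e\setminus\{v\})=\sigma$. Put $\Sigma(v)=\{\sigma:|\cG(v,\sigma)|\geq\rho D\}$. An edge is \emph{heavy} if it lies in $\cG(v,\sigma)$ for some $v\in B$ and $\sigma\in\Sigma(v)$, and \emph{light} otherwise. A vertex of $B$ lies in at most $T\rho D+|B|n^{k-2}$ light edges. Hence
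\begin{equation}\label{eq:light}
\text{every vertex lies in at most $(T+1)\rho D$ light edges.}
\end{equation}

Refine the partition into \emph{cells}, by splitting each $V_i$ into $V_i\setminus B$ and the subsets of $V_i\cap B$ on which $\Sigma(\cdot)$ is constant. The \emph{pattern} of a vertex set is the vector of the sizes of its intersections with the cells. Edges have at most $N$ different patterns. For a pattern $\pi$, let $y_\pi D$ be the number of light edges with pattern $\pi$. For a cell $P\subseteq B$, write $\Sigma(P)$ for the common value of $\Sigma(\cdot)$ on $P$. For $\sigma\in\Sigma(P)$, let $y_{P,\sigma}D=\sum_{v\in P}|\cG(v,\sigma)|$. Write $\bj_\pi$ and $\bj_{P,\sigma}$ for the value of $\bj$ on the edges counted. Then
\begin{equation}\label{eq:target}
\frac1D\sum_{e\in E(\cG)}\bj(e)=\sum_\pi y_\pi\bj_\pi+\sum_{P,\sigma}y_{P,\sigma}\bj_{P,\sigma}.
\end{equation}
Since $\Delta_1(\cG)\leq D$, every cell $P\subseteq B$ satisfies
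\begin{equation}\label{eq:capacity}
\sum_\pi y_\pi\pi_P+\sum_{\sigma\in\Sigma(P)}y_{P,\sigma}\leq|P|,
\end{equation}
where $\pi_P$ is the coordinate of $\pi$ at $P$. We shall choose at most $y_\pi/s$ copies of $F$ for each $\pi$, and at most $y_{P,\sigma}/s$ for each $(P,\sigma)$. So at all times the number of used vertices is at most $ke(\cG)/D\leq\rho cn/2$.

\medskip
\emph{Light edges.} Consider the patterns with $y_\pi>2k^k\ex(n,F)/D$ in nondecreasing order of $y_\pi$. For each of them we choose $\lfloor y_\pi/s\rfloor$ copies of $F$ with pattern $s\pi$, disjoint from each other and from all earlier copies. While $\pi$ is being treated, at most $kNy_\pi$ vertices have been used. By \eqref{eq:light}, they meet at most $y_\pi D/2$ light edges. So more than $k^k\ex(n,F)$ light edges with pattern $\pi$ avoid them.

List the cells of $\pi$ with multiplicity as $P_1,\dots,P_k$, and order each of these edges as an element of $P_1\times\dots\times P_k$. Color the vertices independently and uniformly with $k$ colors. In some outcome, more than $\ex(n,F)$ of the edges have their $j$th vertex of color $j$ for every $j$. These edges contain a copy of $F$. The coloring gives a realization of this copy, so it has $s$ vertices of each color. As $F$ has no isolated vertex, its vertices of color $j$ are unused and lie in $P_j$. This is the next copy we need.

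\medskip
\emph{Heavy edges.} By \eqref{eq:capacity}, each cell $P\subseteq B$ now has at least $\sum_\sigma y_{P,\sigma}$ unused vertices. Put $w=4s/(\rho c)$. For each pair $(P,\sigma)$, we choose $\max\{0,\lfloor(y_{P,\sigma}-w)/s\rfloor\}$ further disjoint copies of $F$. Each will have one class in $P$, the other classes outside $B$, and $\bj$-value $s\bj_{P,\sigma}$.

Whenever such a copy is needed, at least $w$ vertices of $P$ are unused. For each of these vertices $v$, at least $\rho D-\rho cn^{k-1}/2\geq\rho cn^{k-1}/2$ edges of $\cG(v,\sigma)$ avoid the used vertices. Write $\sigma=\bu_{i_2}+\dots+\bu_{i_k}$. Apply Lemma \ref{lem:cover} with $\gamma=\rho c/2$, where $W$ is the unused part of $P$ and $U_j$ is the unused part of $V_{i_j}\setminus B$. The resulting $K^k(s,\dots,s)$ contains the required copy of $F$.

\medskip
Let $\cQ$ consist of all the chosen copies. By \eqref{eq:target}, the norm in the statement is at most
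\[
kN\Big(s+\frac{2k^k\ex(n,F)}{D}\Big)+kNT(w+s),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Let $\cH$ be regular of degree $D\geq cn^{k-1}$ with vertex set $V$. By increasing $C$, we may assume that $n$ is large. Take $\lambda_0,C_0$ from Lemma \ref{lem:balance}, and apply Lemma \ref{lem:structure} with $\lambda\ll\lambda_0,c,1/f$. Let $\cG$ be the $k$-graph on $V$ formed by the bad edges. By (S2) we can apply Lemma \ref{lem:balance} to $\cG$, and we obtain a tiling $\cQ$. Put $R=C_0(1+\ex(n,F)/n^{k-1})$.

Since $\cH$ is regular,
\[
\bj(V)=\frac1D\sum_{e\in E(\cH)}\bj(e)=\frac1D\sum_{e\in E(\cG)}\bj(e)+(0,\by),\qquad\text{where}\quad\by=\frac1D\sum_{e\text{ good}}\bi(e)\in\Lambda.
\]
Therefore $\|\bj(V\setminus V(\cQ))-(0,\by)\|\leq R$. With $X=V_0\cup V(\cQ)$, this gives
\[
|V_0\setminus V(\cQ)|+\dist(\bi(V\setminus X),\Lambda)\leq R.
\]
Moreover, $|X|\leq\kappa^2n+k\kappa^2n/c\leq\kappa n$. The union of $\cQ$ and the tiling given by (S3) thus misses at most $(f+1)(4f/c+R)$ vertices of $\cH$.
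\end{proof}

\section{Concluding remarks}\label{sec:conc}

\begin{itemize}
\item For tightly connected $F$, our results give the order of the number of missed vertices in the worst case, once $c$ is small. For other balanced $F$, a copy may use good and bad edges together, and Theorem \ref{thm:turan} need not be tight.

\begin{question}
Let $k\geq3$. For which balanced $k$-partite $k$-graphs $F$ does every dense regular $k$-graph have an $F$-tiling missing a bounded number of vertices?
\end{question}

\item The bound $8f^2/c$ in Theorem \ref{thm:main} remains meaningful when $c$ tends to $0$ with $n$, but our proof needs $c$ to be fixed.

\begin{question}
Let $F$ be an unbalanced $k$-partite $k$-graph. Is there $\eta>0$ such that every regular $n$-vertex $k$-graph of degree $D\geq n^{k-1-\eta}$ has an $F$-tiling missing $O(n^{k-1}/D)$ vertices?
\end{question}
\end{itemize}

\appendix
\section{Appendix: proof of Proposition \ref{prop:turan}}\label{app}

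Put $\ell=\lfloor k/2\rfloor$ and $r=k-\ell\geq2$. It suffices to verify the degree condition for this $\ell$, as the conditions for smaller values follow by double counting. All implicit constants depend only on $k$. For a large integer $m$, put
\[
p=k\left\lfloor\frac{\ex(m,F)}{(2km)^{k-1}}\right\rfloor\leq m.
\]
Let $A=[m+p]\times[\ell]$, and let $B$ be a set of $rm$ further vertices. Then $n=|A|+|B|$ satisfies $m\leq n\leq2km$. Let $\cH_0$ consist of all $k$-sets with $\ell$ vertices in $A$ and $r$ in $B$. Put
\[
N=\binom{rm}{r},\qquad D=\binom{|A|-1}{\ell-1}N.
\]
In $\cH_0$, the vertices of $A$ have degree $D$, and those of $B$ have degree $\binom{|A|}{\ell}N/m=D+Dp/m$. We make $\cH_0$ regular by adding edges inside $A$ and deleting some of its own edges.

\medskip
\emph{Adding edges.} Since $D\leq(2km)^{k-1}$, there is an $F$-free $k$-graph $\cG$ on $[m]$ with exactly $Dp/k$ edges. Add a copy of $\cG$ on $[m]\times\{i\}$ for each $i\in[\ell]$.

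Give each edge of $\cG$ a cyclic order. For each of its $k$ intervals $(v_1,\dots,v_\ell)$, mark the set $\{(v_1,1),\dots,(v_\ell,\ell)\}$. Let $\nu(S)$ be the number of times that the $\ell$-set $S\subseteq A$ is marked. Then
\begin{equation}\label{eq:nu}
\sum_S\nu(S)=Dp,\qquad\sum_{S\ni(v,i)}\nu(S)=d_{\cG}(v),\qquad\nu(S)\leq\binom mr\leq\frac N4,
\end{equation}
where $d_{\cG}(v)=0$ for $v>m$. The last inequality holds because $N\geq r^r\binom mr$.

\medskip
\emph{Deleting edges.} Baranyai's theorem \cite{Bar} states that the $r$-subsets of a set of size divisible by $r$ can be partitioned into perfect matchings. So the $r$-subsets of $B$ split into $P=N/m$ perfect matchings. We arrange these matchings cyclically so that:
\begin{itemize}
\item[$(*)$] for each $T\subseteq B$ with $|T|<r$, any $\lfloor P/2\rfloor$ consecutive matchings contain at least a quarter of the $r$-sets containing $T$.
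\end{itemize}
A random arrangement works. This is clear for $T=\emptyset$. For nonempty $T$, there are at least $m$ such $r$-sets, and they lie in different matchings. So the number of them in a given run is hypergeometric, and $(*)$ follows from Lemma \ref{lem:chernoff} and a union bound.

List the $r$-subsets of $B$ cyclically, one matching after another. Starting at the beginning of a matching, go through the $\ell$-sets $S\subseteq A$ in any order, and assign to $S$ the next $\nu(S)$ sets of the list. Delete the edge $S\cup R$ whenever $R$ is assigned to $S$. Let $\cH$ be the resulting $k$-graph.

By \eqref{eq:nu}, each vertex of $A$ loses as many edges as it gained. As $m$ divides $D$, the assigned sets form exactly $Dp/m$ whole matchings, counted with multiplicity. So each vertex of $B$ loses $Dp/m$ edges. Thus $\cH$ is regular of degree $D$.

\medskip
\emph{The minimum $\ell$-degree.} Let $T$ be an $\ell$-set, and suppose first that $|T\cap B|<r$. There are $\Omega(n^{\ell-|T\cap A|})$ $\ell$-sets $S$ with $T\cap A\subseteq S\subseteq A$. By \eqref{eq:nu}, the sets assigned to such an $S$ lie within at most $P/4+2$ consecutive matchings. By $(*)$, there are $\Omega(n^{r-|T\cap B|})$ sets $R\supseteq T\cap B$ not assigned to $S$. Hence $d_{\cH}(T)=\Omega(n^{k-\ell})$.

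Otherwise $\ell=r$ and $T\subseteq B$. By \eqref{eq:nu}, the set $T$ is assigned at most $\lceil Dp/N\rceil\leq\frac14\binom{|A|}{\ell}+1$ times. So again $d_{\cH}(T)=\Omega(n^{k-\ell})$.

\medskip
\emph{Tilings.} An edge inside $A$ shares at most $\ell\leq k-2$ vertices with an edge of $\cH_0$. Since $F$ is tightly connected and has no isolated vertex, a copy of $F$ in $\cH$ lies in one copy of $\cG$ or in $\cH_0$. The first case is impossible, as $\cG$ is $F$-free.

If two edges of a copy of $F$ in $\cH_0$ share $k-1$ vertices, then their two other vertices lie in the same class of $F$. They also lie both in $A$ or both in $B$. By tight connectivity, $\ell$ classes of the copy lie in $A$ and the other $r$ lie in $B$. The classes have equal sizes, so an $F$-tiling covers at most $\ell|B|/r=\ell m$ vertices of $A$. It therefore misses at least $p$ vertices.

Finally, averaging over $m$-subsets gives $\ex(n,F)\leq\ex(m,F)\binom nk/\binom mk=O(\ex(m,F))$. Hence $p\geq c\ex(n,F)/n^{k-1}-k$ for some $c=c(k)>0$. \qed

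\begin{thebibliography}{99}

\bibitem{Bar} Z. Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 91--108.

\bibitem{Chung} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.

\bibitem{Erd} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \emph{J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{GL} V. Gruslys and S. Letzter, Cycle partitions of regular graphs, \emph{Combin. Probab. Comput.} 30 (2021), 526--549.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

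\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.

\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, \emph{J. Combin. Theory Ser. B} 141 (2020), 72--104.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Kee} P. Keevash, A hypergraph blow-up lemma, \emph{Random Structures Algorithms} 39 (2011), 275--376.

\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no. 1098.

\bibitem{KO05} D. K\"uhn and D. Osthus, Packings in dense regular graphs, \emph{Combin. Probab. Comput.} 14 (2005), 325--337.

\bibitem{KO09} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} 29 (2009), 65--107.

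\bibitem{KOT} D. K\"uhn, D. Osthus and T. Townsend, Fractional and integer matchings in uniform hypergraphs, \emph{European J. Combin.} 38 (2014), 83--96.

\bibitem{LMS} S. Letzter, A. Methuku and B. Sudakov, Packing subgraphs in regular graphs, arXiv:2509.26180.

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{Myc} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 138 (2016), 60--132.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{SZ} A. Shokoufandeh and Y. Zhao, Proof of a tiling conjecture of Koml\'os, \emph{Random Structures Algorithms} 23 (2003), 180--205.

\end{thebibliography}

\end{document}
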